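# Displacement and positional order of hard disks: bounds polylogarithmic in the activity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Richthammer showed that hard disks at activity $z\ge1$ near the centre of a box of size $n$ have mean square displacement at least $cz^{-2}\log n$. We replace $z^{-2}$ by $(\log z)^{-5}$ for large $z$, uniformly in the boundary condition. We also show that the central configuration contains an independent random translation with this variance, up to an error $n^{-c}$. From this we deduce that positional order decays at least algebraically at every activity. The main new input is that gaps smaller than $c(\log z)^{-4}$ do not percolate.

## 1. Introduction and results

Write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the maximum norm, and $\Lambda_r=[-r,r]^2$. Let $\Omega$ be the set of all $X\subset\mathbb R^2$ whose points are at mutual Euclidean distance greater than 1. Fix $z>0$ and put
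$$p=\log(e+z)\ge 1 .$$

A probability measure $\mu$ on $\Omega$ is *Gibbs in* a bounded Borel set $\Lambda$ if, given $X\setminus\Lambda$, the set $X\cap\Lambda$ is a Poisson process of intensity $z$ conditioned on $X\in\Omega$. This covers the finite-volume measures with arbitrary boundary condition and all infinite-volume Gibbs measures.

The letters $c,C$ denote positive **absolute** constants that may change from line to line. Numbered constants are fixed.

### Previous results

Fröhlich and Pfister [FP] proved the absence of positional order for planar systems with smooth interactions. Richthammer [R1] extended this to hard disks. Using refinements of Miłoś and Peled [MP], he then proved the following.

**Theorem R** ([R2, Theorem 1]). *Let $n\ge200$, $0<\delta\le\frac12$ and*
$$t=\delta\min\{\tfrac1{48z},\tfrac14\}\sqrt{\log n}.$$
*There are bijections $T_\pm$ of $\Omega$, moving each $x\in X$ to $x\pm t_X(x)e_1$ with $t_X\ge0$, and an event $G$, such that for every $\mu$ that is Gibbs in $\Lambda_n$:*

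- *$t_X$ is $\delta$-Lipschitz and vanishes outside $\Lambda_n$;*
- *$t_X=t$ on $X\cap\Lambda_{\sqrt n}$ for $X\in G$, and $\mu(G^c)\le1/n$;*
- *there are densities $\varphi_\pm$ with $\mu((f\circ T_\pm)\varphi_\pm)=\mu(f)$ for all measurable $f\ge0$, and $\mu(|\log\varphi_+\varphi_-|)\le120\delta^2$.*

Fiedler and Richthammer [FR] extended the $\sqrt{\log n}$ bound to general interactions. They left a bound on the decay of positional correlations for future work.

For hard disks, both papers bound the $k$-point correlation function by $z^k$, which only controls gaps of size $O(1/z)$. To my knowledge, no better dependence on $z$ was known, nor any power-law bound on positional order at high activity. For lattice models, power-law bounds go back to McBryan and Spencer [MS]; see also [ISV, KP].

### New results

**Theorem 1.** *Let $m\ge Cp^4$, $n\ge8m$, and let $u$ be a unit vector. There are an event $G$ and measurable functions $V_X(x)\in[0,1]$ and $a_X(x)\in\mathbb R$, defined for $x\in X\in\Omega$ and vanishing for $x\notin\Lambda_n$, with the following properties. Put*
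$$T_tX=\{x+tV_X(x)u:x\in X\},\quad \varphi_t(X)=\prod_{x\in X}(1+ta_X(x)),\quad \mathcal E(X)=\sum_{x\in X}a_X(x)^2 .$$
*For all $|t|\le cm/p^4$ and all $\mu$ that are Gibbs in $\Lambda_n$:*

1. *$V_X=1$ on $X\cap\Lambda_m$ for $X\in G$, and $\mu(G^c)\le e^{-cm/p^2}$.*
2. *$|V_X(x)-V_X(y)|\le C|x-y|/m$.*
3. *$T_t$ is a bijection of $\Omega$, $|ta_X(x)|\le\frac12$, and $\mu((f\circ T_t)\varphi_t)=\mu(f)$ for measurable $f\ge0$.*
4. *$\mu(\mathcal E)\le Cp^5/\log(n/m)$, and $\mathcal E\le Cp^5/\log(n/m)$ everywhere on $G$.*
5. *$1_G$ is a function of $X\setminus\Lambda_m$. On $G$, so are $\varphi_t$ and the restriction of $V_X$ to $X\setminus\Lambda_m$.*

Since $-\log(1-s)\le\frac43s$ on $[0,\frac14]$, part 3 gives
$$0\le-\log(\varphi_t\varphi_{-t})\le\tfrac43t^2\mathcal E.\tag{1}$$

As in [R2], a *particle rule* is a partially defined measurable map $X\mapsto\xi(X)\in X$. It is *compatible* with $T_t$ if $\xi(T_tX)=\xi(X)+tV_X(\xi(X))u$ whenever $\xi(X)$ is defined.

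**Corollary 2.** *Let $n\ge Cp^8$.*

*(a) Theorem R holds with*
$$t=c\,\delta\,\frac{\sqrt{\log n}}{\log^{5/2}(e+z)} .$$

*(b) Take $m=\sqrt n$ and $0<t\le c\sqrt n/p^4$, and let $\mu$ be Gibbs in $\Lambda_n$. Let $\xi$ be compatible with $T_{\pm t}$ and defined with probability at least $\frac12$. Then for all $\bar\xi\in\Lambda_{\sqrt n/2}$,*
$$\mu(|\xi-\bar\xi|\ge t/2)\ge\tfrac16\exp(-Cp^5t^2/\log n).$$
*With $t=cp^{-5/2}\sqrt{\log n}$, this gives mean square displacement at least $cp^{-5}\log n$.*

The next two theorems need no labelling of particles.

**Theorem 3.** *Let $n\ge Cp^8$ and $\sigma=c_0p^{-5/2}$, where $c_0\le1$ is a small absolute constant. There is an integer $d\in[c\log n,\log n]$ with the following property. Let $S$ be a sum of $d$ independent uniform points of $[-\sigma,\sigma]^2$. If the law of $X$ is Gibbs in $\Lambda_n$, then there is a random $X'\in\Omega$, independent of $S$, such that*
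$$d_{\rm TV}\big(X\cap\Lambda_{\sqrt n},\ (X'+S)\cap\Lambda_{\sqrt n}\big)\le n^{-c}.$$

**Theorem 4.** *Let $n\ge Cp^{16}$, let $\mu$ be Gibbs in $\Lambda_n$, and put $\eta(k)=c\min\{1,|k|^2/p^5\}$. With probability at least $1-e^{-\sqrt n}$,*
$$\Big|\frac1{n^2}\sum_{x\in X\cap\Lambda_n}e^{ik\cdot x}\Big|\le Cn^{-\eta(k)}\qquad\text{simultaneously for all }k\in\mathbb R^2\text{ with }|k|\le n.$$

In particular, the wave vector may be chosen after seeing the configuration, for instance to match the orientation of a crystal.

**Theorem 5.** *Under any infinite-volume Gibbs measure, the graph joining particles at distance at most $1+cp^{-4}$ almost surely has no infinite component.*

Magazinov [M], extending Aristoff [A], proved percolation at distance $1+\epsilon$ for every $\epsilon>0$ once $z$ is large enough. Theorem 5 shows that for small $\epsilon$ this requires $z\ge\exp(c\epsilon^{-1/4})$. Comparison with the Poisson process gives only $z\ge c/\epsilon$.

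I do not claim that the exponent 5 is optimal. Free-volume heuristics suggest typical gaps of order $1/\log z$, and hence exponent 2. No upper bound on the displacement is proved here.

### Method

Section 2 contains the main new estimate. We delete the few nearly touching disks along a contour and dilate its interior. The activity enters only through the deleted disks, each of which costs about $\log z$. We apply this twice, using the first application to reduce the number of deletions in the second.

Section 3 uses Richthammer's idea of slowing down nearly touching particles, which gives a triangular Jacobian [R1, R2, MP]. We implement it by a shortest-path formula that needs no moment bounds on cluster sizes.

Section 4 extracts independent translations from successive scales, in the spirit of Dobrushin and Shlosman [DS].

### Elementary facts

Suppose that $\mu$ is Gibbs in $\Lambda$. Then it is Gibbs in every Borel subset of $\Lambda$. It stays Gibbs in $\Lambda$ after conditioning on an event determined by $X\setminus\Lambda$. The configurations in subsets of $\Lambda$ at mutual distance greater than 1 are independent, given the configuration outside their union. Being Gibbs in $\Lambda$ is a linear condition on $\mu$.

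We also use a deletion inequality. For every event $F$ and every $j\ge0$,
$$\mu\big(\exists D\subset X\cap\Lambda:\ \#D\le j,\ X\setminus D\in F\big)\le(1+z|\Lambda|)^j\mu(F).\tag{2}$$
Indeed, integrating out the points of $D$ shows that the expected number of sets $D$ of size $i$ with $X\setminus D\in F$ is at most $(z|\Lambda|)^i\mu(F)/i!$. Now sum over $i\le j$.

## 2. Small gaps are sparse

Call $x\in X$ *$h$-tight* if another particle lies within distance $1+h$ of it. Let $N_h(B)$ be the number of $h$-tight particles in $B$. Put $c_1=\frac1{16}\log\frac65$.

**Lemma 6.** *If $0<s\le1/100$ and $\mu$ is Gibbs in $\Lambda_{L+1}$, then*
$$\mu\big(N_s(\Lambda_{L+1})=0,\ N_{4s}(\Lambda_L)\ge k\big)\le e^{-c_1k}.$$

*Proof.* Consider the half-open squares $Q$ of a grid of mesh $1/2$ that meet $\Lambda_L$. Let $Q^+\subset\Lambda_{L+1}$ be the concentric square of side $0.6$. It contains at most one particle. Split the squares into 16 classes by their indices modulo 4. Within a class, the sets $Q^+$ are at distance at least $1.4$.

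Fix a class and condition on the configuration $Z$ outside its sets $Q^+$. The configurations in these sets are independent. A particle in $Q^+$, if present, is uniform on $\{x\in Q^+:\operatorname{dist}(x,Z)>1\}$. Whether it is $s$-tight or $4s$-tight is determined by its distance to $Z$. Put
$$A=\{x\in Q^+:1<\operatorname{dist}(x,Z)\le1+s\},\qquad B=\{x\in Q:1<\operatorname{dist}(x,Z)\le1+4s\}.$$

We claim that $|A|\ge|B|/5$, by the classical argument for Kneser's inequality on parallel sets. On the part of $B$ in the open Voronoi cell of $y\in Z$, apply the radial map
$$y+(1+r)\theta\mapsto y+(1+r/4)\theta,\qquad |\theta|=1.$$
It stays in that cell and moves points by at most $3s$, so its image lies in $A$. It is injective, with Jacobian $\frac{1+r/4}{4(1+r)}\ge\frac15$. This proves the claim.

Let $I_Q$ indicate that $Q$ contains a $4s$-tight particle. Let $O_Q$ indicate that $Q^+$ contains no $s$-tight particle. By the claim,
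$$\mu\big((6/5)^{I_Q}O_Q\mid Z\big)\le\mu(O_Q\mid Z)+\tfrac15\mu(I_Q\mid Z)\le1 .$$
So the product of these variables over one class has mean at most 1. Hölder's inequality over the 16 classes gives
$$\mu\big(e^{c_1N_{4s}(\Lambda_L)}1\{N_s(\Lambda_{L+1})=0\}\big)\le1,$$
and Markov's inequality finishes the proof. ∎

**Lemma 7 (deletion and dilation).** *Let $L\ge10$, $0<h\le1$, $M\ge hL^2$ and $s=h/(100L)$. If $\mu$ is Gibbs in $\Lambda_{3L}$, then*
$$\mu\big(N_h(\Lambda_{3L})\le M,\ N_s(\Lambda_L)\ge k\big)\le\frac Lh\,(1+36zL^2)^{CM/L}\,e^{-c_1k}.$$

*Proof.* The set $\mathcal R=h\mathbb Z\cap[2L,5L/2]$ has between $L/(4h)$ and $L/h$ elements. For $r\in\mathcal R$, let $D_r$ consist of all particles with $r<\|x\|\le r+h$ and all $h$-tight particles with $r<\|x\|\le r+2$. On the event in the statement,
$$\sum_{r\in\mathcal R}\#D_r\le CL^2+3M/h\le CM/h .$$
Hence $\#D_r\le CM/L$ for some $r$. The configuration $X\setminus D_r$ belongs to the event $F_r$ defined by three conditions:

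- no particle satisfies $r<\|x\|\le r+h$;
- every particle in $\Lambda_r$ is at distance greater than $1+h$ from every particle outside $\Lambda_r$;
- $N_s(\Lambda_L)\ge k$.

By (2) and a union bound over $r$, it suffices to prove $\mu(F_r)\le e^{-c_1k}$.

For $X\in F_r$ put
$$\Phi X=(1+2s)(X\cap\Lambda_r)\ \cup\ (X\setminus\Lambda_r).$$
Each particle moves by at most $2\sqrt2\,sr<h$. Thus $\Phi X\in\Omega$, and its particles in $\Lambda_{r+h}$ are exactly the dilated ones. Condition on the configuration outside $\Lambda_{r+h}$ and on the number of particles inside. Then $\Phi$ is an injective linear map with Jacobian at least 1. Therefore $\mu(F_r)\le\mu(\Phi F_r)$.

The dilated particles are at mutual distance greater than $1+2s$, so $\Phi X$ satisfies $N_s(\Lambda_{L+2})=0$. Since $(1+s)(1+2s)\le1+4s$, it also satisfies $N_{4s}(\Lambda_{L+1})\ge k$. Lemma 6 gives $\mu(\Phi F_r)\le e^{-c_1k}$. ∎

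We now apply Lemma 7 twice.

First take $h=1$, and let $M$ be the deterministic bound on the number of particles. For $\ell\ge10$ and $\mu$ Gibbs in $\Lambda_{3\ell}$, this gives
$$\mu\big(N_{1/(100\ell)}(\Lambda_\ell)\ge k\big)\le\exp\big(C(p+\log\ell)\ell-c_1k\big).\tag{3}$$

Next let $\mu$ be Gibbs in $\Lambda_{9L}$ and take $h=1/(300L)$. By (3) with $\ell=3L$, we have $\mu(N_h(\Lambda_{3L})>M)\le e^{-L}$ for $M=C(p+\log L)L\ge hL^2$. With $\varepsilon=1/(30000L^2)$, Lemma 7 gives
$$\mu\big(N_\varepsilon(\Lambda_L)\ge L/100\big)\le e^{-L}+\exp\big(C(p+\log L)^2-c_1L/100\big).$$

If $L=C_1p^2$, then $p+\log L\le(3+\log C_1)p$. So the right side tends to 0 as $C_1\to\infty$, uniformly in $p$. We can therefore fix an absolute constant $C_1$ such that, with
$$L=C_1p^2,\qquad\varepsilon=\frac1{30000L^2}\asymp p^{-4},$$
every $\mu$ that is Gibbs in $\Lambda_{9L}$ satisfies
$$\mu\big(N_\varepsilon(\Lambda_L)\ge L/100\big)\le q:=50^{-3200}.\tag{4}$$

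These values of $L$ and $\varepsilon$ are used from now on. Let $U=U(X)$ be the union of the closed disks of radius 1 centred at the $\varepsilon$-tight particles. The segment between two particles at distance at most $1+\varepsilon$ lies in $U$.

Let $A_R=\{x:R\le\|x\|\le2R\}$. A *crossing* of $A_R$ is a polygonal path in $A_R$ joining its two boundary components.

**Proposition 8.** *Let $R\ge Cp^4$ and let $\mu$ be Gibbs in $\Lambda_{4R}$.*

*(a) $N_\varepsilon(\Lambda_{2R})$ has mean at most $C_2p\varepsilon R^2$, and exceeds this value with probability at most $e^{-R}$.*

*(b) With probability at least $1-Ce^{-R/L}$, every crossing of $A_R$ has length at least $R/200$ outside $U$.*

*Proof.* (a) Put $\ell=1/(100\varepsilon)$. Then $\log\ell\le Cp$, and we may assume $R\ge10\ell$. By (3), $\exp(c_1N_\varepsilon(\Lambda_\ell)/2)$ has mean at most $e^{Cp\ell}$ under every measure that is Gibbs in $\Lambda_{3\ell}$.

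Cover $\Lambda_{2R}$ by the squares $v+\Lambda_\ell$ with $v\in2\ell\mathbb Z^2\cap\Lambda_{2R+\ell}$. Split them into 16 classes by their indices modulo 4. Within a class, the squares $v+\Lambda_{3\ell}\subset\Lambda_{4R}$ are at distance at least $2\ell$. Conditional independence within classes and Hölder's inequality between classes give
$$\mu\big(\exp(c_1N_\varepsilon(\Lambda_{2R})/32)\big)\le\exp\big(Cp\ell(R/\ell)^2\big)\le\exp(Cp\varepsilon R^2).$$
Apply Jensen's and Markov's inequalities, noting that $p\varepsilon R^2\ge R/10$.

(b) Call a site $v\in\frac L2\mathbb Z^2\cap\Lambda_{3R}$ *bad* if $N_\varepsilon(v+\Lambda_L)\ge L/100$, and *good* otherwise. Among any $j$ sites, at least $j/1600$ have the same indices modulo 40. Their squares $v+\Lambda_{9L}$ are at distance at least $2L$. By (4), any $j$ given sites are all bad with probability at most $q^{j/1600}$.

Join each site to its eight neighbours and put $k=\lfloor R/L\rfloor$. The probability that some self-avoiding path of $k$ sites contains at least $k/2$ bad sites is at most
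$$Ck^2\,8^k\,2^k\,q^{k/3200}=Ck^2(0.32)^k\le Ce^{-R/L}.$$

Suppose there is no such path, and let $\gamma$ be a crossing. The sites $v$ for which $v+\Lambda_{L/4}$ meets $\gamma$ form a connected set, of diameter at least $R-L/2$ in the maximum norm. This set contains a self-avoiding path of $k$ sites, and hence at least $k/2$ good sites.

Let $v$ be one of these good sites. On $\gamma\cap(v+\Lambda_{L/2})$, the 1-Lipschitz function $x\mapsto\|x-v\|$ takes every value in $[L/4,L/2]$. Fewer than $L/100$ of the disks forming $U$ meet this square, and each is mapped into an interval of length 2. So $\gamma$ has length at least $L/4-L/50\ge L/5$ in $(v+\Lambda_{L/2})\setminus U$.

Each point lies in at most nine of these squares. The length of $\gamma$ outside $U$ is therefore at least $kL/90\ge R/200$. ∎

**Proof of Theorem 5.** An infinite component at distance $1+\varepsilon$ gives, for all large $R$, a crossing of $A_R$ contained in $U$. By Proposition 8(b), this has probability zero. ∎

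## 3. The transformation

### A shortest-path change of variables

**Lemma 9.** *Let $b:\mathbb R^2\to[0,\infty)$ and $w:(\mathbb R^2)^2\to[0,\infty)$ be $K$-Lipschitz in each variable. Assume that $w$ is symmetric, and that $w(x,y)=0$ exactly when $|x-y|\le1$. For a finite set $I$, let*
$$\mathcal A=\{\mathbf x\in(\mathbb R^2)^I:\ b(x_i)>0\text{ for all }i,\ \ |x_i-x_j|>1\text{ for }i\ne j\}.$$
*Define*
$$V_i(\mathbf x)=\min\Big\{\sum_{l=1}^kw(x_{i_{l-1}},x_{i_l})+b(x_{i_k})\Big\},$$
*where the minimum is over sequences of distinct indices $i=i_0,\dots,i_k$ with $k\ge0$.*

*If $|t|K\le\frac12$, then $T\mathbf x=(x_i+tV_i(\mathbf x)u)_i$ is a Lipschitz bijection of $\mathcal A$. Its Jacobian is almost everywhere $\prod_i(1+t\partial_iV_i)$, where $\partial_i$ is the derivative in $x_i$ in direction $u$. Moreover $|\partial_iV_i|\le K$.*

*Proof.* **Step 1: a uniqueness statement.** Let $b_i\ge0$, and let $\Psi_{ij}:\mathbb R\to\mathbb R$ be nondecreasing with $\Psi_{ij}(s)>s$. We claim that the system
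$$v_i=\min\{b_i,\ \min_{j\ne i}\Psi_{ij}(v_j)\}\qquad(i\in I)\tag{5}$$
has a unique solution, and that this solution is nonnegative.

Let $v_i^*$ be the minimum of $\Psi_{i_0i_1}\circ\dots\circ\Psi_{i_{k-1}i_k}(b_{i_k})$ over sequences starting at $i_0=i$. Erasing a loop does not increase this value, so the minimum exists. The vector $v^*$ is nonnegative and solves (5).

Any solution $v$ satisfies $v\le v^*$, by iterating (5). Conversely, start at $i$ and follow indices attaining the minimum in (5). The values of $v$ strictly decrease, so we reach an index $j$ with $v_j=b_j$. This shows $v_i\ge v_i^*$ and proves the claim.

In particular, for $\mathbf x\in\mathcal A$, the vector $V(\mathbf x)$ is the unique solution of
$$v_i=\min\{b(x_i),\ \min_{j\ne i}(v_j+w(x_i,x_j))\}.\tag{6}$$

**Step 2: the constraints are preserved.** Suppose that $\mathbf x\in(\mathbb R^2)^I$ and $v\ge0$ satisfy (6), and put $y_i=x_i+tv_iu$. Then
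$$|b(y_i)-b(x_i)|\le v_i/2\le b(x_i)/2$$
and
$$|w(x_i+t(v_i-v_j)u,x_j)-w(x_i,x_j)|\le|v_i-v_j|/2\le w(x_i,x_j)/2 .$$
Thus $b(y_i)=0$ if and only if $b(x_i)=0$. Likewise $|y_i-y_j|\le1$ if and only if $|x_i-x_j|\le1$. So $\mathbf y\in\mathcal A$ if and only if $\mathbf x\in\mathcal A$. In particular $T\mathcal A\subset\mathcal A$.

**Step 3: the inverse.** Fix $\mathbf y\in\mathcal A$. Let $b_i$ and $\Psi_{ij}(s)$ be the fixed points of the contractions
$$r\mapsto b(y_i-tru)\qquad\text{and}\qquad r\mapsto s+w(y_i-tru,\ y_j-tsu).$$
For a contraction $F$ of $\mathbb R$ with fixed point $r^*$, the number $r-F(r)$ has the same sign as $r-r^*$. The second contraction is increasing in $s$, so $\Psi_{ij}$ is nondecreasing. Also $\Psi_{ij}(s)\ge s$, and equality would force $|y_i-y_j|\le1$. So Step 1 applies.

By the same sign property, system (6) with $x_i=y_i-tv_iu$ is equivalent to (5). It therefore has exactly one solution $v$. By Step 2 the corresponding $\mathbf x$ lies in $\mathcal A$, so $v=V(\mathbf x)$. Thus $\mathbf y$ has exactly one preimage.

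**Step 4: the Jacobian.** Each $V_i$ is a minimum of finitely many Lipschitz functions, each of which is $K$-Lipschitz in $x_i$. At a point of $\mathcal A$ where $V$ is differentiable, order the indices so that $V_1\le V_2\le\cdots$.

All weights are positive. So after its first term, a minimizing sequence for $V_i$ uses only indices $j$ with $V_j<V_i$. By continuity, $V_i$ is locally independent of $x_j$ for $j>i$. The matrix $(\partial_jV_i)$ is therefore triangular. Since $T$ fixes the coordinates perpendicular to $u$, the formula follows. ∎

### Proof of Theorem 1

**Construction.** Put
$$J=\lfloor\log_2(n/m)\rfloor-2,\qquad R_j=2^jm,\qquad O=(-2R_J,2R_J)^2,\qquad H=J/800 .$$
Then $J\ge\max\{1,\frac14\log_2(n/m)\}$ and $4R_J\le n$.

Let $\kappa(x)=1/\max\{\|x\|,m\}$. Let $\rho(x,y)$ be the infimum of $\int_\gamma\kappa\,ds$ over polygonal paths $\gamma$ from $x$ to $y$. Define
$$w(x,y)=\frac{\rho(x,y)}H\,\min\Big\{1,\frac{(|x-y|-1)_+}{\varepsilon}\Big\}.$$

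A *route* from $x\in X$ is a sequence of distinct particles $x=x_0,\dots,x_k$ with $k\ge0$. Its *cost* is
$$\sum_{l=1}^kw(x_{l-1},x_l)+\rho(x_k,O^c)/H .$$
Let $V_X(x)$ be the minimum of 1 and the costs of all routes from $x$. Only finitely many routes matter: a route can be stopped at its first particle outside $O$, and that last step can be omitted if it is longer than $1+\varepsilon$.

For $x\in X\cap O$, let $a_X(x)$ be the derivative of $V_X(x)$ when this particle alone is moved in direction $u$. Set $a_X(x)=0$ if the derivative does not exist, or if $x\notin O$. Note that $V_X=0$ outside $O$.

**Parts 2 and 3.** The definition gives $|V_X(x)-V_X(y)|\le w(x,y)\le|x-y|/(Hm)$. This is part 2.

The pointwise Lipschitz constant of $\rho(\cdot,y)$ at $x$ is at most $\kappa(x)$, and the same holds for $\rho(\cdot,O^c)$. If $|x-y|\le1+\varepsilon$, then $\rho(x,y)\le4\kappa(x)$. So the pointwise Lipschitz constant of $w(\cdot,y)$ at $x$ is always at most $5\kappa(x)/(\varepsilon H)$. It is at most $\kappa(x)/H$ when $|x-y|>1+\varepsilon$. Consequently
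$$a_X(x)^2\le H^{-2}\kappa(x)^2\big(1+25\varepsilon^{-2}1\{x\text{ is }\varepsilon\text{-tight}\}\big).\tag{7}$$

Fix $Y=X\setminus O$ and label the particles in $O$. Our $V$ is then the function of Lemma 9, with
$$b(x)=\min\Big\{1,\ \rho(x,O^c)/H,\ \inf_{y\in Y}w(x,y)\Big\},\qquad K=\frac5{\varepsilon Hm}\le \frac{Cp^4}m.$$
The set $\mathcal A$ is exactly the set of labelled hard-disk configurations in $O$ compatible with $Y$. Given $Y$ and the number of particles, $\mu$ is uniform on $\mathcal A$. The map $T$ commutes with relabelling. Lemma 9 and the change-of-variables formula for injective Lipschitz maps now give part 3.

**Parts 1 and 5.** Let $G$ be the event that for each $1\le j\le J$:

- $N_\varepsilon(A_{R_j})\le C_2p\varepsilon R_j^2$;
- every crossing of $A_{R_j}$ has length at least $R_j/200$ outside $U$.

This event depends only on $X\setminus\Lambda_m$. By Proposition 8,
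$$\mu(G^c)\le\sum_{j\ge1}Ce^{-R_j/L}\le e^{-cm/p^2}.$$

We claim that on $G$, every route visiting $\Lambda_{2m}$ costs at least 2. Turn the route into a polygonal path ending in $O^c$, as follows. Replace each step of length at most $1+\varepsilon$ by its segment, which lies in $U$. Replace the other steps, and the final passage to $O^c$, by paths whose $\kappa$-length is arbitrarily close to optimal.

The resulting path contains successive crossings of $A_{R_1},\dots,A_{R_J}$, and $\kappa\ge1/(2R_j)$ on $A_{R_j}$. The cost is therefore at least
$$\frac1H\sum_{j=1}^J\frac{R_j}{200}\cdot\frac1{2R_j}=2,$$
as claimed.

On $G$, these routes can thus be ignored in the definition of $V$, even after a sufficiently small displacement of a particle. Hence $V_X=1$ and $a_X=0$ on $X\cap\Lambda_{2m}$. On the remaining particles, $V_X$ and $a_X$ agree with $V_{X\setminus\Lambda_{2m}}$ and $a_{X\setminus\Lambda_{2m}}$. Parts 1 and 5 follow.

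**Part 4.** By (7), the contribution of $A_{R_j}$ to $\mathcal E$ is at most
$$CH^{-2}R_j^{-2}\big(R_j^2+\varepsilon^{-2}N_\varepsilon(A_{R_j})\big).$$
This is at most $CH^{-2}p/\varepsilon$ on $G$. By Proposition 8(a), the same bound holds in mean.

The contribution of $\Lambda_{2m}$ vanishes on $G$. Its mean is at most $CH^{-2}p/\varepsilon$, by (7) and Proposition 8(a) with $R=m$.

In both cases the total is at most
$$C(J+1)H^{-2}p/\varepsilon\le Cp^5/\log(n/m).\qquad∎$$

### Proof of Corollary 2

(a) Take $m=\sqrt n$, $u=e_1$, $T_\pm=T_{\pm t}$ and $t_X=tV_X$. Since $p\le n^{1/8}$, we have $p^{-5/2}\sqrt{\log n}\le\sqrt n/p^4$. So the stated $t$ is admissible in Theorem 1 when its constant is small enough. Also $\mu(G^c)\le\exp(-cn^{1/4})\le1/n$. The Lipschitz bound follows from part 2, and the density bound from (1) and part 4.

(The maps in [R2] are defined on all locally finite configurations. To match this, extend ours by the identity outside $\Omega$.)

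(b) Let $D=\{|\xi-\bar\xi|<t/2\}$ and $E=\{|\xi-\bar\xi|\ge t/2\}$. Both events include the requirement that $\xi$ is defined. On $D\cap G$ we have $\xi\in\Lambda_{\sqrt n}$, so $T_{\pm t}$ moves $\xi$ by $\pm tu$. Hence $T_t(D\cap G)$ and $T_{-t}(D\cap G)$ are disjoint subsets of $E$.

By (1) and part 4, $\sqrt{\varphi_t\varphi_{-t}}\ge\theta:=\exp(-Cp^5t^2/\log n)$ on $G$. Since $\mu(G^c)\le\frac14$,
$$\mu(E)\ge\int_{D\cap G}(\varphi_t+\varphi_{-t})\,d\mu\ge2\theta\,\mu(D\cap G)\ge2\theta\big(\tfrac14-\mu(E)\big).$$
Thus $\mu(E)\ge\theta/6$. ∎

## 4. An independent random translation

For a law $\beta$ on $\mathbb R^2$ and a law $\nu$ on $\Omega$, let $\beta*\nu$ be the law of $X+S$, where $X\sim\nu$ and $S\sim\beta$ are independent. Two measures *agree on* $\Lambda$ if they give $X\cap\Lambda$ the same law.

**Lemma 10.** *Let $R\ge Cp^4$ and let $\mu$ be Gibbs in $\Lambda_{16R}$. Let $\beta$ be uniform on the segment $[-\sigma,\sigma]u$, where $\sigma=c_0p^{-5/2}$ and $c_0$ is small enough. Then there are probability measures $\mu_0,\mu_1$, both Gibbs in $\Lambda_R$, such that $\mu$ agrees on $\Lambda_R$ with*
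$$\tfrac34\mu_0+\tfrac14\,\beta*\mu_1 .$$

*Proof.* Apply Theorem 1 with $m=2R$ and $n=16R$. We have $\mu(\varphi_{\pm\sigma})=1$. By the AM–GM inequality, the bound $1-s\le-\log s$, and (1),
$$\sum_\pm\mu\big((\sqrt{\varphi_{\pm\sigma}}-1)^2\big)\le4\mu\big(1-(\varphi_\sigma\varphi_{-\sigma})^{1/4}\big)\le\tfrac43\sigma^2\mu(\mathcal E)\le Cc_0^2 .$$
For small $c_0$, Markov's inequality and $\mu(G^c)\le\frac14$ show that the event
$$E=G\cap\{\varphi_\sigma\ge\tfrac12,\ \varphi_{-\sigma}\ge\tfrac12\}$$
has probability at least $\frac12$. The product formula makes $t\mapsto\log\varphi_t$ concave. So $\varphi_t\ge\frac12$ on $E$ for every $|t|\le\sigma$.

Put $\mu_1=\mu(\cdot\mid E)$ and let $\nu_t$ be its image under $T_t$. For $f\ge0$ and $|t|\le\sigma$,
$$\mu(f)=\mu\big((f\circ T_t)\varphi_t\big)\ge\tfrac14\nu_t(f).\tag{8}$$
By part 5 of Theorem 1, $E$ depends only on $X\setminus\Lambda_{2R}$. Hence $\mu_1$ is Gibbs in $\Lambda_{2R}$.

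We check that $\nu_t$ is Gibbs in $\Lambda_R$. Condition $\mu_1$ on $X\setminus\Lambda_{2R}$. By parts 1 and 5,
$$T_tX=\big((X\cap\Lambda_{2R})+tu\big)\cup Y_t,$$
where $Y_t$ is deterministic and disjoint from $\Lambda_{2R-1}$. The conditional law of $X\cap\Lambda_{2R}$ is Gibbs in $\Lambda_{R+1}$, so its translate by $tu$ is Gibbs in $\Lambda_R$. The set $Y_t$ is too far away to interact with $\Lambda_R$. Averaging over the conditioning shows that $\nu_t$ is Gibbs in $\Lambda_R$.

The same formula shows that $\nu=\frac1{2\sigma}\int_{-\sigma}^\sigma\nu_t\,dt$ agrees with $\beta*\mu_1$ on $\Lambda_R$. By (8), $\mu_0=\frac43(\mu-\frac14\nu)$ is a probability measure. By linearity it is Gibbs in $\Lambda_R$. ∎

**Proof of Theorem 3.** Put $r_j=16^{-j}n$, and let $J$ be the largest index with $r_J\ge2\sqrt n$. Then $c\log n\le J\le\log n$. For a word $\omega\in\{0,1\}^j$, write $|\omega|$ for its number of ones.

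We define measures $\mu_\omega$, Gibbs in $\Lambda_{r_j}$, starting from $\mu_\emptyset=\mu$. To obtain $\mu_{\omega0}$ and $\mu_{\omega1}$, apply Lemma 10 to $\mu_\omega$ with $R=r_{j+1}$. Use $u=e_1$ if $|\omega|$ is even and $u=e_2$ if it is odd.

Let $\beta_i$ be the law of a sum of $i$ independent steps, alternately uniform on $[-\sigma,\sigma]e_1$ and $[-\sigma,\sigma]e_2$. For $i\le J$ it is supported in $\Lambda_{\sqrt n}$. So if two measures agree on $\Lambda_{2\sqrt n}$, their convolutions with $\beta_i$ agree on $\Lambda_{\sqrt n}$. By induction on the word length, $\mu$ agrees on $\Lambda_{\sqrt n}$ with
$$\sum_{\omega\in\{0,1\}^J}(1/4)^{|\omega|}(3/4)^{J-|\omega|}\ \beta_{|\omega|}*\mu_\omega .$$

Let $d=\lfloor J/16\rfloor$, so that $S$ has law $\beta_{2d}$. By Hoeffding's inequality, the words with $|\omega|<2d$ have total weight at most $e^{-J/32}\le n^{-c}$. For every other word, $\beta_{|\omega|}*\mu_\omega=\beta_{2d}*\mu'_\omega$ for some probability measure $\mu'_\omega$. Take the law of $X'$ to be the normalized mixture of these $\mu'_\omega$. ∎

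## 5. Proof of Theorem 4

Put $r=\sqrt n$ and $\ell=n^{1/4}$. For $v\in2\ell\mathbb Z^2$, let
$$F_v(X)=\sum_{x\in X\cap(v+[-\ell,\ell)^2)}e^{ik\cdot x}.$$
The hard core gives $|F_v|\le C\ell^2$.

**Mean of one block.** Let $\nu$ be Gibbs in $\Lambda_r$. Apply Theorem 3 with $r$ in place of $n$. Since $\|S\|\le\log n$, counting particles near the boundary of the block gives
$$|F_0(X'+S)-e^{ik\cdot S}F_0(X')|\le C\ell\log n .$$
Moreover,
$$|\mathbb Ee^{ik\cdot S}|=\Big|\frac{\sin\sigma k_1}{\sigma k_1}\cdot\frac{\sin\sigma k_2}{\sigma k_2}\Big|^d\le\exp\big(-cd\min\{1,\sigma^2|k|^2\}\big).$$
Choose the constant in $\eta$ small enough, and at most $1/8$. By the independence of $X'$ and $S$,
$$|\nu(F_0)|\le C\ell^2\big(r^{-c}+\ell^{-1}\log n+|\mathbb Ee^{ik\cdot S}|\big)\le C\ell^2n^{-\eta(k)}.\tag{9}$$
By translation, the same bound holds for $F_v$ under any measure that is Gibbs in $v+\Lambda_r$.

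**Summing the blocks.** Keep the blocks with $v+\Lambda_r\subset\Lambda_n$. They contain all but at most $Cn^{3/2}$ particles of $\Lambda_n$. Split them into classes by their indices modulo $\lceil2r/\ell\rceil$. There are at most $Cn/\ell^2$ classes, each with at most $Cn$ blocks. Within a class, the squares $v+\Lambda_r$ are at distance at least $2r$.

Fix a class and condition on the configuration outside its squares $v+\Lambda_r$. The variables $F_v$ are then independent, and their means satisfy (9). Apply Hoeffding's inequality to real and imaginary parts. Except with probability at most $4e^{-cn^{3/4}}$,
$$\Big|\sum_{v\text{ in the class}}F_v\Big|\le C\ell^2n^{1-\eta(k)}+\ell^2n^{7/8}.$$
Summing over the classes gives, for each fixed $k$,
$$\Big|n^{-2}\sum_{x\in X\cap\Lambda_n}e^{ik\cdot x}\Big|\le C\big(n^{-\eta(k)}+n^{-1/8}\big)\le Cn^{-\eta(k)},$$
except with probability at most $Cne^{-cn^{3/4}}$.

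**Uniformity in $k$.** Take a union bound over an $n^{-2}$-net of $\{|k|\le n\}$ with at most $Cn^6$ points. The left side above is $Cn$-Lipschitz in $k$, and $\eta$ is $C$-Lipschitz. So the bound extends to all $|k|\le n$, with a larger constant. The total exceptional probability is at most $Cn^7e^{-cn^{3/4}}\le e^{-\sqrt n}$. ∎
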